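\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp Wasserstein-infinity stability and optimal mean field rate of discrete Riesz energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ particles on the $d$-dimensional torus interacting through the periodic Riesz potential with parameter $s<d$. We estimate the Wasserstein-infinity distance between their empirical measure and the uniform distribution in terms of the excess $\delta$ of the energy over its discrete minimum. For $d\ge2$ and every $s<d-\frac12$ the bound is $C(N^{-1/d}+\delta^{1/(2d-s)})$, and it is sharp for all $N$ and all $\delta\le1$. In particular, minimizers converge at the optimal rate $N^{-1/d}$. For $d=1$ we obtain the sharp bound for every $s<1$. For $d\geq 2$ and $d-\frac12\le s<d$ the dependence on $\delta$ is still sharp, but our rate for minimizers is $N^{-(d-s+1/2)/d}$, with a logarithmic factor at $s=d-\frac12$. The proof reduces stability to the study of exact minimizers in an external field. These are analyzed by an induction on scales and by a cut-and-paste estimate for their stress tensor.
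\end{abstract}

\section{Introduction}

The subject of this paper is the discrete interaction energy
\begin{equation}
E_N(\vec x)=\frac1{2N(N-1)}\sum_{i\ne j}W_s(x_i-x_j),\qquad \vec x=(x_1,\dots,x_N)\in(\T^d)^N,\quad N\ge2\,,
\end{equation}
on $\T^d=(\R/\Z)^d$. Here $s<d$, and $W_s$ is the periodic Riesz potential, with Fourier coefficients $\hat W_s(0)=0$ and $\hat W_s(k)=|k|^{s-d}$ for $k\neq0$. The corresponding continuous energy of a probability measure $\rho$ is $E[\rho]=\frac12\sum_{k\ne0}|k|^{s-d}|\hat\rho(k)|^2$. Its only minimizer is the uniform distribution $1$.

We compare the empirical measure $\rho_N[\vec x]=\frac1N\sum_i\delta_{x_i}$ with $1$ in the Wasserstein-infinity distance $d_\infty$, which is the least $r$ such that one measure can be transported to the other without moving any mass farther than $r$. Shu and Wang \cite{SW} bounded $d_\infty(\rho,1)$ by a power of $E[\rho]$, and Shu deduced the following discrete estimate.

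\begin{theorem}[{\cite{Shu}}]\label{thm_shu}
There is $\lambda=\lambda(d,s)>0$ such that
\begin{equation}\label{shu}
d_\infty(\rho_N[\vec x],1)\le C\big(E_N(\vec x)+CN^{-\lambda}\big)^\gamma\,.
\end{equation}
The exponent is $\gamma=\frac1{2d-s}$ if $d\ge2$ or $s<0$. If $d=1$ and $0\le s<1$ it is $\frac12$, up to an arbitrarily small loss when $s=0$.
\end{theorem}

Every configuration satisfies $d_\infty(\rho_N[\vec x],1)\ge cN^{-1/d}$, because the closed balls of this radius around the particles must cover the torus. No choice of $\lambda$ in \eqref{shu} reaches this order (see Remark \ref{rem_lambda}). The reason is that \eqref{shu} measures the energy from the continuous minimum $0$. We use instead the excess over the discrete minimum,
\[
\Delta_N(\vec x)=E_N(\vec x)-\min E_N\,.
\]
Define, with $G(0)=0$,
\[
G(\delta)=\begin{cases}\delta^{1/(2d-s)},& d\ge2\text{ or }s<0\\ \big(\delta\ln(2+\frac1\delta)\big)^{1/2},& d=1,\ s=0\\ \delta^{1/2},& d=1,\ 0<s<1\end{cases}
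\qquad
h_N=\begin{cases}N^{-1/d},& d=1\text{ or }s<d-\frac12\\ N^{-1/d}\ln N,& d\ge2,\ s=d-\frac12\\ N^{-(d-s+1/2)/d},& d\ge2,\ s>d-\frac12\,.\end{cases}
\]
Throughout, $c$ and $C$ denote positive constants that may change from line to line. They depend only on $d$, $s$ and auxiliary functions that are fixed once and for all. Our main result is the following.

\begin{theorem}\label{thm_main}
Let $d\ge1$, $s<d$ and $N\ge2$.
\begin{enumerate}
\item[\textnormal{(i)}] Every $\vec x\in(\T^d)^N$ satisfies
\begin{equation}\label{main}
d_\infty(\rho_N[\vec x],1)\le C\big(h_N+G(\Delta_N(\vec x))\big)\,.
\end{equation}
\item[\textnormal{(ii)}] For every $0\le\delta\le1$ there is $\vec x$ with $\Delta_N(\vec x)\le\delta$ and
$d_\infty(\rho_N[\vec x],1)\ge c\big(N^{-1/d}+G(\delta)\big)$.
\end{enumerate}
\end{theorem}

Thus, if $s<d-\frac12$ or $d=1$, the largest distance compatible with an excess $\delta$ is determined up to constants, uniformly in $N$ and $\delta\le1$. There is no lower restriction on $s$. By the triangle inequality, \eqref{main} also bounds the distance from $\rho_N[\vec x]$ to the empirical measure of any minimizer of $E_N$, which addresses the stability question raised in \cite{Shu}.

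\begin{remark}\label{rem_lambda}
For $0<s<d$ the minimum of $E_N$ is negative and of order $N^{-1+s/d}$ as $N\to\infty$ \cite{HSSS}. Hence \eqref{main} implies \eqref{shu} with $\lambda=1-s/d$. No larger $\lambda$ is possible, since the bracket in \eqref{shu} would be negative at a minimizer. For $d\ge2$, an inequality of the form \eqref{shu} therefore gives at best the rate $N^{-\frac1d\cdot\frac{d-s}{2d-s}}$ for minimizers. This exceeds $h_N$ by a power of $N$. Similarly, $\lambda\le1$ is forced when $s\le0$.
\end{remark}

\begin{remark}
The natural complete statement would be \eqref{main} with $h_N=N^{-1/d}$ for all $s<d$. We neither prove nor disprove it when $d\ge2$ and $d-\frac12\le s<d$. In that range \eqref{main} is known to be sharp only for excesses $\delta$ with $G(\delta)\ge h_N$. The threshold comes from Section \ref{sec_stress}, where a cut along the boundary of a region of size $R$ is charged an energy $R^{d-1}$. This limits our bound on the average shear stress to $R^{-1/2}$.
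\end{remark}

We now turn to minimizers. For the Green energy on a compact manifold of dimension $d\ge3$, which corresponds to $s=d-2$, Steinerberger \cite{Ste} obtained the rate $N^{-1/d}$ in the Wasserstein-2 distance. Equidistribution down to the microscopic scale is known for confined Coulomb systems \cite{RNS,PRN,AS}. In view of the link between transport and bounded vector fields \cite{ST}, the optimal $d_\infty$ rate is to be expected in that case. For $d-2<s<d$, local laws were proved conditionally in \cite{PRN} and unconditionally in \cite{PS}. These works rely on a local representation of the energy that is specific to $s\ge d-2$.

On the sphere, G\"otz \cite{Gotz} proved that minimizers with $s=d-1$ have cap discrepancy $O(N^{-1/d}\ln N)$. Marzo and Mas \cite{MM} obtained $O(N^{-\frac{2(d-s)}{d(d-s+4)}})$ for $d-2<s<d$. For negative $s$, covering estimates in terms of the energy are given in \cite{BDS}. We have not found in the literature the optimal $d_\infty$ rate beyond the Coulomb setting in dimension $d\ge2$, nor an estimate of the form \eqref{main}. Taking $\Delta_N=0$ in Theorem \ref{thm_main} gives the following mean field limit.

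\begin{theorem}\label{thm_mf}
Every minimizer $\vec x$ of $E_N$ satisfies $d_\infty(\rho_N[\vec x],1)\le Ch_N$. If $s<d-\frac12$ or $d=1$, then
\[
cN^{-1/d}\le d_\infty(\rho_N[\vec x],1)\le CN^{-1/d}\,.
\]
\end{theorem}

The discrepancy over convex subsets of $[0,1)^d$ is at most $Cd_\infty$, so it obeys the same upper bound. The nearest neighbor estimate of \cite{Shu} improves to the optimal order for all $s<d$; see Remark \ref{rem_nn}.

In Section \ref{sec_main} we derive Theorem \ref{thm_main} from an intermediate result on minimizers in an external field, Theorem \ref{thm_key}. Section \ref{sec_W} collects properties of the potential. The two parts of Theorem \ref{thm_key} are proved in Sections \ref{sec_scales} and \ref{sec_stress}. The case $d=1$, $-1\le s<1$ is treated separately in Section \ref{sec_1d}.

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Put $\beta=d-s>0$ and $L=N^{1/d}$. We dilate by $L$, so that the particles have mean density one on $\T_L=\R^d/L\Z^d$. Functions and measures on $\T_L$ are identified with periodic ones on $\R^d$. A configuration $Z=(z_1,\dots,z_n)$ of any size has the counting measure $\mu_Z=\sum_i\delta_{z_i}$ and the energy
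\[
H(Z)=\frac12\sum_{i\ne j}g(z_i-z_j),\qquad g(x)=L^{-s}W_s(x/L)=\frac1N\sum_{\xi\in L^{-1}\Z^d\setminus\{0\}}|\xi|^{-\beta}e^{2\pi i\xi\cdot x}\,.
\]
For $n=N$ we have $H=N(N-1)L^{-s}E_N$. Sums over frequencies will be estimated dyadically, using that
\begin{equation}\label{count}
\#\{\xi\in L^{-1}\Z^d:0<|\xi|\le\rho\}\le CN\rho^d\qquad\text{for all }\rho>0\,.
\end{equation}
Let $\Lambda^\beta$ be the Fourier multiplier $|\xi|^\beta$. It inverts convolution with $g$ on periodic measures of mean zero. We write $\sigma(f)=\int f\rd\sigma$ and $\chi_r=r^{-d}\chi(\cdot/r)$.

A \emph{bump at scale $r$} is a smooth function supported in a ball $B(x_0;Cr)$, with $|\nabla^jf|\le C_jr^{-j}$ for all $j$. Fix an integer $n_0>d+\beta+2$. Every bump satisfies
\begin{equation}\label{tail}
|\Lambda^\beta f(x)|\le Cr^{-\beta}(1+|x-x_0|/r)^{-d-\beta}\,,
\end{equation}
with a constant that involves only $n_0$ derivatives. Near the support this follows from the integrability of $|\xi|^\beta\hat f$. Away from the support it holds because the kernel of $\Lambda^\beta$ is a multiple of $|x|^{-d-\beta}$ outside the origin. We measure a periodic signed measure $\sigma$ at scale $r$ by
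\[
\eta(\sigma,r)=\sup\Big\{r^{-d}\Big|\sigma\Big(f\big(\tfrac{\cdot-x_0}r\big)\Big)\Big|:\ x_0\in\R^d,\ f\in C_c^\infty(B(0;1)),\ \|f\|_{C^{n_0}}\le1\Big\}\,.
\]
A partition of unity gives $|\sigma(f)|\le Cr^d\eta(\sigma,r)$ for bumps at scale $r$, and $\|\chi_r*\sigma\|_\infty\le C\eta(\sigma,r)$ for each fixed Schwartz function $\chi$.

Next we introduce an external field. Fix $f\in C_c^\infty(B(0;1))$. For $1\le r_0\le L/4$, $x_*\in\R^d$ and $0\le t\le c_0r_0^\beta$, let $V$ be the periodization of $-tf((\cdot-x_*)/r_0)$, and set
\[
H_V(Z)=H(Z)+\sum_iV(z_i),\qquad m=1-\Lambda^\beta V\,.
\]
By \eqref{tail} we can fix $c_0>0$ so that $\frac12\le m\le\frac32$. The function $m$ is the equilibrium density in the field $V$. Since $g$ is lower semicontinuous, $H_V$ has an $N$-particle minimizer. Define
\[
\kappa=\begin{cases}0,&s>0\\ \frac12,&s=0\\ 1,&s<0\end{cases}
\qquad\qquad
\theta_*=\begin{cases}\beta+\frac12,&d\ge2,\ \beta<1\\ \frac54,&d\ge2,\ \beta=1\\ \beta-\kappa,&\text{otherwise}\,.\end{cases}
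\]
Note that $\kappa<\beta$ in all cases.

\begin{theorem}\label{thm_key}
Let $\mu$ be the counting measure of an $N$-particle minimizer of $H_V$, and let $r\ge1$.
\begin{enumerate}
\item[\textnormal{(i)}] For all $d\ge1$ and $s<d$ we have $\eta(\mu-m,r)\le Cr^{\kappa-\beta}$.
\item[\textnormal{(ii)}] If $d\ge2$ and $d-1\le s<d$, then
\begin{equation}\label{key}
\eta(\mu-1,r)\le C(r^{-\theta_*}+tr^{-\beta})\,.
\end{equation}
\end{enumerate}
\end{theorem}

Moving $\Lambda^\beta$ onto the test function gives $\eta(m-1,r)\le Ctr^{-\beta}$. So (i) implies \eqref{key} in the cases not covered by (ii). The field $V$ is used as in the Laplace transform method for linear statistics (see \cite{LS}), here at zero temperature.

\begin{proof}[Proof of Theorem \ref{thm_main}(i) when $d\ge2$ or $s<-1$]
Let $X=L\vec x$ and $\nu=\mu_X-1$. We may assume that the excess $D=H(X)-\min H$ is finite, where the minimum is over $N$ particles. Note that $D\le L^{d+\beta}\Delta_N(\vec x)$. Set
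\[
\ell=C_*(1+D)^{1/(d+\beta)}
\]
with a large constant $C_*$. If $\ell\ge L/4$ there is nothing to prove. Otherwise fix an even mollifier $0\le\phi\in C_c^\infty(B(0;1))$ of integral one. Let $f$ be $\pm\phi$ or a component of $\pm x\phi$.

For $\ell\le r\le L/4$ put $f^r=f((\cdot-x_*)/r)$. Let $Y$ minimize $H_V$ with $r_0=r$ and
\[
t=c_0(1+D)^{1/2}r^{(\beta-d)/2}\le c_0r^\beta\,.
\]
Then $H(X)-t\mu_X(f^r)\ge H(Y)-t\mu_Y(f^r)\ge\min H-t\mu_Y(f^r)$. Hence $\nu(f^r)\le D/t+(\mu_Y-1)(f^r)$, and \eqref{key} gives
\begin{equation}\label{scalebound}
\|\phi_r*\nu\|_\infty+\|(x\phi)_r*\nu\|_\infty\le C\big(r^{-\theta_*}+(1+D)^{1/2}r^{-(d+\beta)/2}\big)\,.
\end{equation}
In particular $\|\phi_\ell*\nu\|_\infty\le\frac12$ if $C_*$ is large.

The identity
\begin{equation}\label{dphi}
\partial_r\phi_r=-\dv\,(x\phi)_r
\end{equation}
shows that $\phi_\ell*\nu=\dv F$, where
\[
F=\int_\ell^{L/4}(x\phi)_r*\nu\rd r+\nabla\Delta^{-1}(\phi_{L/4}*\nu)\,.
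\]
The kernel of $\nabla\Delta^{-1}$ on $\T_L$ has $L^1$ norm $CL$, and $d+\beta>2$ in the present cases. So \eqref{scalebound} yields
\[
\|F\|_\infty\le C\Big(\ell+\int_1^Lr^{-\theta_*}\rd r+L^{1-\theta_*}\Big)\le C(\ell+Lh_N)\,.
\]
Here we used that $\theta_*>1$, except when $d\ge2$ and $\beta\le\frac12$.

Following Dacorogna and Moser \cite{DM}, consider the densities $\rho_\tau=1+(1-\tau)\phi_\ell*\nu\ge\frac12$ for $0\le\tau\le1$. They solve the continuity equation with the smooth velocity $F/\rho_\tau$. The flow of this velocity carries $\phi_\ell*\mu_X$ to $1$ and moves points by at most $2\|F\|_\infty$. The mollification moves mass by at most $\ell$. Dividing by $L$ gives \eqref{main}.
\end{proof}

\begin{remark}\label{rem_nn}
The derivation of \eqref{scalebound} is valid for all $d\ge1$ and $s<d$, and it gives $\phi_\ell*\mu_X\ge\frac12$. Therefore every ball in $\T^d$ of radius $C(N^{-1/d}+\Delta_N(\vec x)^{1/(2d-s)})$ contains at least two particles. In particular, each particle of a minimizer has a neighbor within distance $CN^{-1/d}$.
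\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}(ii) when $d\ge2$ or $s<0$]
Let $r=c_*L\delta^{1/(d+\beta)}$ with a small constant $c_*$. If $r$ is below a large constant, any minimizer of $E_N$ will do. Otherwise fix $f\ne0$ of integral zero, and let $Y$ minimize $H_V$ with $r_0=r$ and $t=c_0r^\beta$.

Let $X_*$ minimize $H$. By Theorem \ref{thm_key}(i), both configurations have at most $Cr^d$ particles in the support of $f^r$. Thus
\[
H(Y)-H(X_*)\le t(\mu_Y-\mu_{X_*})(f^r)\le Cr^{d+\beta}\,,
\]
and $\Delta_N(Y/L)\le\delta$ for small $c_*$.

By Parseval's identity, $N^{-1}\sum_\xi|\widehat{f^r}(\xi)|^2=r^d\|f\|_2^2$. By \eqref{count}, the frequencies with $|\xi|\le c/r$ contribute at most half of this sum if $c$ is small. Hence, for large $r$,
\[
(\mu_Y-1)(f^r)\ge\frac tN\sum_\xi|\xi|^\beta|\widehat{f^r}(\xi)|^2-Cr^{d+\kappa-\beta}\ge cr^d\,.
\]
On the other hand, a transport from $\mu_Y$ to $1$ over a distance $\varrho\le r$ gives $|(\mu_Y-1)(f^r)|\le C\varrho r^{d-1}$. So $d_\infty(\rho_N[Y/L],1)\ge cr/L\ge cG(\delta)$.
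\end{proof}

\section{Basic properties of the periodic Riesz potential}\label{sec_W}

We first separate the singularity of $g$ from a continuous part.

\begin{lemma}\label{lem_split}
We can write $g=\tilde g+g_0^{\rm per}-N^{-1}\int_{\R^d}g_0$, where $g_0^{\rm per}$ is the periodization of a function $g_0$ on $\R^d$, and $\tilde g=N^{-1}\sum_{\xi\ne0}a_0(\xi)e^{2\pi i\xi\cdot x}$ is continuous, with the following properties.
\begin{itemize}
\item ({\bf W1}) $g_0\ge0$ is integrable and independent of $N$. It vanishes if $s<0$. If $s>0$, then $g_0(x)\to\infty$ as $x\to0$.
\item ({\bf W2}) $a_0(\xi)$ is comparable to $|\xi|^{-\beta}(1+|\xi|)^{-\iota}$, where $\iota=0$ for $s<0$ and $\iota=2d$ for $s\ge0$. Moreover $|\partial^\alpha a_0|\le C_\alpha|\xi|^{-|\alpha|}a_0$.
\item ({\bf W3}) If $s\ge-1$, then $\tilde g(0)-\tilde g(x)\le C(1+|x|)^\kappa$. If $s>0$, then $\tilde g(0)\le C$.
\end{itemize}
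\end{lemma}

\begin{proof}
For $s<0$ take $a_0=|\xi|^{-\beta}$. For $s\ge0$ split the formula $|\xi|^{-\beta}=\Gamma(\beta/2)^{-1}\int_0^\infty\tau^{\beta/2-1}e^{-\tau|\xi|^2}\rd\tau$ by setting
\begin{align*}
a_0(\xi)&=\frac1{\Gamma(\beta/2)}\int_0^\infty\min\{\tau,1\}^d\,\tau^{\beta/2-1}e^{-\tau|\xi|^2}\rd\tau\,,\\
g_0(x)&=\frac{\pi^{d/2}}{\Gamma(\beta/2)}\int_0^1(1-\tau^d)\tau^{-s/2-1}e^{-\pi^2|x|^2/\tau}\rd\tau\,.
\end{align*}
Then $a_0+\hat g_0=|\xi|^{-\beta}$. Property ({\bf W1}) and the size of $a_0$ can be read off from these formulas. The derivative bounds follow from $|\xi|^{|\alpha|}|\partial^\alpha e^{-\tau|\xi|^2}|\le C_\alpha e^{-\tau|\xi|^2/2}$. For ({\bf W3}), use \eqref{count} together with
\[
\tilde g(0)-\tilde g(x)\le CN^{-1}\sum_{\xi\ne0}a_0(\xi)\min\{1,|\xi|^2|x|^2\}\,.
\]
The right side is $O(1)$ for $s>0$, $O(\ln(2+|x|))$ for $s=0$, and $O(|x|^{-s})$ for $-1\le s<0$. The bound on $\tilde g(0)$ is obtained in the same way.
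\end{proof}

Fix a radial Schwartz function $\Phi$ with $0\le\hat\Phi\le1$, $\hat\Phi=1$ on $B(0;\frac12)$ and $\hat\Phi=0$ outside $B(0;1)$. Let $\psi=\Phi_{1/2}-\Phi$, so that $\hat\psi$ is supported in $\{\frac12\le|\xi|\le2\}$. For $\ell\ge1$ define a kernel $A$ on $\R^d$ by
\begin{equation}\label{A}
\hat A(\xi)=a(\xi):=a_0(\xi)\big(1-\hat\Phi(\ell\xi)\big)+\ell^\beta\hat\Phi(\ell\xi)\,.
\end{equation}
By ({\bf W2}), $a$ is comparable to $(\ell^{-1}+|\xi|)^{-\beta}(1+|\xi|)^{-\iota}$, and
\begin{equation}\label{asym}
|\partial^\alpha a|\le C_\alpha\ell^{|\alpha|}a,\qquad a(\xi)\le Ca(\xi')(1+\ell|\xi-\xi'|)^{\beta+\iota}\,.
\end{equation}
Since $\beta+\iota>d$, the kernel $A$ is continuous and rapidly decreasing. The next lemma is an inequality of G{\aa}rding type: $A$ stays positive after localization by a slowly varying weight.

\begin{lemma}\label{lem_pos}
There is a constant $K_0\ge1$ such that, for every $\ell\ge1$, every $x_0\in\R^d$ and every periodic signed measure $\sigma$,
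\[
\int_{\R^d}w\,(A*\sigma)\rd\sigma\ge0,\qquad\text{where }w(x)=\Big(1+\frac{|x-x_0|^2}{K_0^2\ell^2}\Big)^{-2d-2}\,.
\]
\end{lemma}

\begin{proof}
The function $P=w^{-1/2}$ is a polynomial, and $\sigma'=\sigma/P$ is a finite measure. Let $\|\sigma'\|_a^2=\int a|\widehat{\sigma'}|^2\rd\xi$. Expanding $P(y)$ around $x$ gives
\begin{align*}
\int w\,(A*\sigma)\rd\sigma&=\iint\frac{P(y)}{P(x)}A(x-y)\rd\sigma'(x)\rd\sigma'(y)\\
&=\|\sigma'\|_a^2+\sum_{1\le|\alpha|\le2d+2}\frac1{\alpha!}\int b_\alpha\,(A_\alpha*\sigma')\rd\sigma'\,,
\end{align*}
where $b_\alpha=\partial^\alpha P/P$ and $A_\alpha(z)=(-z)^\alpha A(z)$. By \eqref{asym}, $|\hat A_\alpha|\le C\ell^{|\alpha|}a$. So the term of index $\alpha$ is at most $C\ell^{|\alpha|}\|b_\alpha\sigma'\|_a\|\sigma'\|_a$ in absolute value. By \eqref{asym} and Minkowski's inequality,
\[
\|b_\alpha\sigma'\|_a\le C\|\sigma'\|_a\int|\hat b_\alpha(\xi)|(1+\ell|\xi|)^{(\beta+\iota)/2}\rd\xi\,.
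\]
Now $b_\alpha=(K_0\ell)^{-|\alpha|}b((\cdot-x_0)/(K_0\ell))$ for a fixed function $b$ with $|\nabla^jb|\le C_j(1+|x|)^{-1-j}$. Such a function is a sum over $j\ge0$ of $2^{-j}$ times a bump at scale $2^j$. Hence $\hat b$ is integrable against any polynomial weight, and the last integral is at most $C(K_0\ell)^{-|\alpha|}$. The sum over $\alpha$ is therefore bounded by $CK_0^{-1}\|\sigma'\|_a^2$, and it suffices to take $K_0$ large.
\end{proof}

Finally, for $0<s<d$ we use \cite[Lemma 9.1]{SW}: $W_s$ is smooth away from $0$, and $W_s-k$ is smooth near $0$, where
\begin{equation}\label{k}
k(x)=\pi^{d/2-s}\frac{\Gamma(s/2)}{\Gamma(\beta/2)}|x|^{-s}\,.
\end{equation}
The Fourier transform of $k$ on $\R^d$ is $|\xi|^{-\beta}$.

\section{Proof of Theorem \ref{thm_key}(i)}\label{sec_scales}

Let $x_i$ denote the particles of the minimizer, and put
\[
\nu_V=\mu-m,\qquad U=g*\nu_V,\qquad\tilde U=\tilde g*\nu_V\,.
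\]
Then $U=\tilde U+g_0*\nu_V$, and $U$ differs from $g*\mu+V$ by a constant. We will show that, for a small constant $\eta_0$ and all sufficiently large $\ell$, the bound
\begin{equation}\label{hyp}
\eta(\nu_V,\ell)\le\eta_0
\end{equation}
implies the same bound at scale $\ell/2$. The constants $C$ below do not depend on $\eta_0$ or $\ell$. For small $\eta_0$, \eqref{hyp} gives $\frac14\le\phi_\ell*\mu\le2$, and thus
\begin{equation}\label{mass}
c\ell^d\le\mu(B(x;\ell))\le C\ell^d\qquad\text{for all }x\,.
\end{equation}

\medskip\noindent{\bf STEP 1}: an approximate Euler--Lagrange inequality.

\begin{lemma}\label{lem_EL}
There is a function $\epsilon(\ell)\geq\ell^{-\beta}$, independent of $N$ and tending to $0$ as $\ell\to\infty$, with the following property. If $\ell\ge C$ and \eqref{mass} holds, then for every particle $x_i\in\R^d$ and every $y\in\R^d$,
\begin{equation}\label{EL}
\tilde U(x_i)\le U(y)+\epsilon(\ell)\ell^\beta(1+|y-x_i|/\ell)^\kappa\,.
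\end{equation}
\end{lemma}

\begin{proof}
{\bf Case $s\ge-1$.} Moving $x_i$ to $y$ does not decrease $H_V$. In terms of Lemma \ref{lem_split}, this reads
\[
\tilde U(x_i)-\tilde g(0)+\sum_{j\ne i}g_0^{\rm per}(x_i-x_j)-(g_0*m)(x_i)\le U(y)-\tilde g(y-x_i)-g_0^{\rm per}(y-x_i)\,.
\]
By ({\bf W1}) and ({\bf W3}),
\begin{equation}\label{EL0}
\tilde U(x_i)+\sum_{j\ne i}g_0^{\rm per}(x_i-x_j)\le U(y)+C(1+|y-x_i|)^\kappa\,.
\end{equation}
This gives \eqref{EL} with $\epsilon=C\ell^{\kappa-\beta}$.

{\bf Case $s<-1$.} Here $\tilde U=U$ and $\kappa=1$. If $\ell\ge cL$, the same move gives $U(x_i)\le U(y)+2\|g\|_\infty\le U(y)+C\ell^{\beta-d}$. So we may assume that $\ell/L$ is small. In this regime a single move is too expensive, and we will cancel its moments by slightly displacing other particles.

Let $b=\frac12\min\{1,-s-1\}$. Then $g$ and $U$ belong to $C^{1,b}$, and minimality gives $\nabla U=0$ at every particle. We claim that the H\"older seminorm $M=[\nabla U]_{C^b}$ satisfies
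\begin{equation}\label{holder}
M\le C\ell^{\beta-1-b}\,.
\end{equation}
By \eqref{mass}, every point is within $\ell$ of a particle, so $\|\nabla U\|_\infty\le M\ell^b$. For $\rho\ge\ell$ write
\[
U=\Phi_\rho*U+\sum_{r=\rho,\rho/2,\dots}r^\beta(\Lambda^{-\beta}\psi)_r*\nu_V\,.
\]
The first term contributes at most $C\rho^{-b}\|\nabla U\|_\infty\le C(\ell/\rho)^bM$ to $M$. By \eqref{mass}, the term of index $r$ contributes at most $Cr^{\beta-1-b}(\rho/r)^d$. These bounds are summable because $\beta-1-b>d$. Taking $\rho$ to be a large constant multiple of $\ell$ proves \eqref{holder}.

Suppose now that $|y-x_i|\le3\ell$. For the following construction use coordinates with origin $x_i$ and unit length $\ell$. Fix an integer $q\ge1$ with $2q+2>-s$. Let $\mathcal P$ be the space of polynomials of degree at most $q$ vanishing at $0$, with a Euclidean norm.

A polynomial of degree at most $q-1$ is determined by its values on $\{1,\dots,q\}^d$, and this property is stable under small perturbations of the nodes. Hence there is a constant $K_1\ge3$ such that
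\[
\sum_{j\in\{1,\dots,q\}^d}|\nabla p(z_j)|^2\ge c\|p\|^2\qquad\text{whenever }p\in\mathcal P\text{ and }z_j\in B(K_1j;1)\,.
\]
Let $n=\lceil\ell^{d/3}\rceil$. By \eqref{mass} we can select $n$ particles in each of these balls. Since $\ell/L$ is small, the selected particles and $x_i$ are different particles of $\T_L$. Define
\[
\sigma_p=\delta_y-\delta_{x_i}+\sum_{z\text{ selected}}(\delta_{z+\nabla p(z)}-\delta_z)\,.
\]
For $\|p\|\le1$, Taylor's formula gives $\sigma_p(p)\ge cn\|p\|^2-C\|p\|-Cn\|p\|^3$. This is positive on the sphere $\|p\|=C_1/n$ if first $C_1$ and then $\ell$ are taken large. By Brouwer's theorem, the continuous map $p\mapsto\sigma_p|_{\mathcal P}\in\mathcal P^*$ has a zero inside this sphere. (This use of Brouwer's theorem comes from the construction of spherical designs in \cite{BRV}.) The resulting measure $\sigma=\sigma_p$ annihilates all polynomials of degree at most $q$.

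We return to the original coordinates. The selected particles have moved by at most $C\ell/n$, and $|\hat\sigma(\xi)|\le Cn\min\{1,(\ell|\xi|)^{q+1}\}$. By \eqref{count}, $\sigma(g*\sigma)\le Cn^2\ell^{\beta-d}$. Since $\mu+\sigma$ is the counting measure of $N$ particles, minimality and \eqref{holder} give
\[
0\le\sigma(U)+\tfrac12\sigma(g*\sigma)\le U(y)-U(x_i)+C(n^{-b}+n^2\ell^{-d})\ell^\beta\,.
\]
This proves \eqref{EL} for $|y-x_i|\le3\ell$. A general $y$ is reached from $x_i$ through a chain of particles, in at most $1+|y-x_i|/\ell$ steps of length at most $3\ell$. Adding the inequalities along the chain finishes the proof.
\end{proof}

\noindent{\bf STEP 2}: a local $L^1$ bound for the potential.

Assume \eqref{hyp} and write $\epsilon=\epsilon(\ell)$. Fix $x_0\in\R^d$ and define
\[
\Omega(x)=(1+|x-x_0|/\ell)^\kappa,\qquad U_*(x_0)=\sup_i\big(\tilde U(x_i)-\epsilon\ell^\beta\Omega(x_i)\big)\,,
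\]
where the supremum includes all periodic copies of the particles. Since $0\le\kappa\le1$, we have $(1+|x-y|/\ell)^\kappa\le\Omega(x)+\Omega(y)$. It follows from the definition and from \eqref{EL} that, for all $y$,
\begin{equation}\label{Ustar}
|U_*(y)-U_*(x_0)|\le\epsilon\ell^\beta\Omega(y),\qquad U(y)\ge U_*(x_0)-\epsilon\ell^\beta\Omega(y)\,.
\end{equation}
Thus $\tilde u=\tilde U-U_*(x_0)$ satisfies
\[
\tilde u\le\epsilon\ell^\beta\Omega\ \text{ at the particles},\qquad\tilde u\ge-\epsilon\ell^\beta\Omega-|g_0*\nu_V|\ \text{ almost everywhere}.
\]
By \eqref{mass} and ({\bf W1}), the integral of $|g_0*\nu_V|$ over any ball of radius $\ell$ is at most $C\ell^d\le C\epsilon\ell^{d+\beta}$. With the weight $w$ of Lemma \ref{lem_pos}, both $\mu(w\tilde u)$ and $\int w\tilde u_-$ are therefore at most $C\epsilon\ell^{d+\beta}$. Since $\frac12\le m\le\frac32$,
\begin{equation}\label{L1a}
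\frac12\int w|\tilde u|\le\int mw\tilde u+2\int w\tilde u_-\le-\nu_V(w\tilde u)+C\epsilon\ell^{d+\beta}\,.
\end{equation}

By \eqref{A}, we can decompose
\begin{equation}\label{decomp}
\tilde u=A*\nu_V+F,\qquad F=\Phi_\ell*\tilde u-\ell^\beta\Phi_\ell*\nu_V\,.
\end{equation}
Lemma \ref{lem_pos} gives $-\nu_V(w\tilde u)\le|\nu_V(wF)|$. For $j\le n_0$, the rapid decay of $\Phi$ and \eqref{hyp} give
\[
\ell^j\sup_{B(x;\ell)}|\nabla^j(wF)|\le Cw(x)\Big(\ell^{-d}\int\frac{|\tilde u(y)|\rd y}{(1+|x-y|/\ell)^{5d+5}}+\eta_0\ell^\beta\Big)\,.
\]
Also $w(x)\le Cw(y)(1+|x-y|/\ell)^{4d+4}$. We apply \eqref{hyp} to each piece of a partition of unity at scale $\ell$ and sum, obtaining
\[
|\nu_V(wF)|\le C\eta_0\int w|\tilde u|+C\eta_0^2\ell^{d+\beta}\,.
\]
For small $\eta_0$ the first term is absorbed by the left side of \eqref{L1a}. As $w\ge c$ on $B(x_0;\ell)$, we conclude that
\begin{equation}\label{L1}
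\ell^{-d}\int_{B(x_0;\ell)}|U-U_*(x_0)|\le C(\eta_0^2+\epsilon)\ell^\beta\qquad\text{for every }x_0\,.
\end{equation}

\medskip\noindent{\bf STEP 3}: induction on scales.

Let $r\ge\ell/2$, and let $f$ be one of the rescaled test functions in the definition of $\eta(\nu_V,r)$, centered at $x_0$. Then $\nu_V(f)=\int(U-U_*(x_0))\Lambda^\beta f$. By \eqref{Ustar} and \eqref{L1}, the average of $|U-U_*(x_0)|$ over $B(y;\ell)$ is at most $C(\eta_0^2+\epsilon)\ell^\beta\Omega(y)$. Using \eqref{tail} and $\kappa<\beta$, we get
\begin{equation}\label{decay}
\eta(\nu_V,r)\le C(\eta_0^2+\epsilon(\ell))(\ell/r)^{\beta-\kappa},\qquad r\ge\ell/2\,.
\end{equation}
Fix first $\eta_0$ small and then $\ell_0$ large, so that the right side is at most $\eta_0$ whenever $r=\ell/2$ and $\ell\ge\ell_0$. Since $\nu_V$ is periodic with mean zero, \eqref{hyp} holds at $\ell=2^j\ell_0$ for all large $j$. By downward induction it holds at $\ell=\ell_0$. Now \eqref{decay} proves Theorem \ref{thm_key}(i) for $r\ge\ell_0$, and \eqref{mass} covers $1\le r\le\ell_0$. \qed

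\medskip
We record two further consequences of the proof.

\begin{lemma}\label{lem_sep}
If $s>0$, then $\int_{B(x;1)}|U|\le C$ for all $x$, and $|x_i-x_j|\ge c$ for $i\ne j$.
\end{lemma}

\begin{proof}
Take $\ell=\ell_0$. As $\kappa=0$, the number $U_*$ does not depend on $x_0$. It is bounded by \eqref{L1}, because $U$ has mean zero. This gives the first assertion. Then \eqref{decomp} and \eqref{mass} give $\|\tilde U\|_\infty\le C$. Averaging \eqref{EL0} over $y$ shows that $g_0^{\rm per}(x_i-x_j)\le C$, and ({\bf W1}) gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{thm_key}(ii)}\label{sec_stress}

In this section $d\ge2$ and $0<\beta\le1$, so $s\ge1$ and $\kappa=0$. Put $\nu=\mu-1$ and $u=g*\nu$. Part (i) gives
\begin{equation}\label{start}
\eta(\nu,r)\le C(1+t)r^{-\beta}\,.
\end{equation}
This proves \eqref{key} for $t\ge1$, so we assume $t\le1$. By Lemma \ref{lem_sep}, the particles are separated, and the integrals of $|u|$ over unit balls are bounded.

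Suppose that, for some $\theta\in(\frac\beta2,1)$ with $\theta\ne\frac{1+\beta}2$,
\begin{equation}\label{boot}
\eta(\nu,r)\le C\omega(r),\qquad\omega(r)=r^{-\theta}+tr^{-\beta},\qquad r\ge1\,.
\end{equation}
We will show that \eqref{boot} then holds with $\theta$ replaced by
\[
\theta'=\min\{\theta+\tfrac\beta2,\ \beta+\tfrac12\}\,.
\]
This suffices. Indeed, by \eqref{start} we can begin with $\theta=3\beta/4$. If $\beta=1$, one step gives $\frac54$. If $\beta<1$, finitely many steps, with $\theta$ decreased when necessary, lead to some $\theta\in(\frac{1+\beta}2,1)$. One more step then gives $\beta+\frac12$.

The idea is to express $\nabla u$ as the divergence of a stress tensor, as in \cite{LS,Ser}. We show that the stress is nearly constant by translating or shearing the particles inside an ellipsoid. The gain in the bulk is balanced against the cost of the cut, as in Griffith's fracture criterion.

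Let $c_1$ be a small power of two, and let $R$ be a power of two with $2\le R\le2c_1L$. Sums over $r$ will run over powers of two. The cost of a cut, per unit volume, will be
\[
S=\frac1R\sum_{1\le r\le R}r^{1+\beta}\omega(r)^2\,.
\]
From this definition,
\begin{equation}\label{S}
\max\{R^{-1},\ t\omega(R),\ R^\beta\omega(R)^2\}\le S\le C(R^{-1}+R^{\beta-2\theta}+t^2)\le C\,.
\end{equation}

\medskip\noindent{\bf STEP 1}: estimates with sharp cutoffs.

Call a signed measure $\sigma$ \emph{regular} if $|\sigma(f\one_\Omega)|\le Cr^d\omega(r)$ for all bumps $f$ at scales $r\ge1$ and all convex Borel sets $\Omega$.

The measure $\nu$ is regular. To see this, let $F=f\one_\Omega$. Its gradient has total variation at most $Cr^{d-1}$. The difference $F-\phi*F$ is $O(1/r)$, except on a union of $Cr^{d-1}$ unit balls, where it is $O(1)$. Using \eqref{dphi} to compare $\phi*F$ with $\phi_r*F$, we find
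\[
|\nu(F)|\le Cr^{d-1}+Cr^{d-1}\int_1^r\omega(\rho)\rd\rho+Cr^d\omega(r)\le Cr^d\omega(r)\,.
\]
The last inequality uses $\theta<1$ and $t\le1$. Regularity is preserved by sums, by restriction to convex sets, and by volume-preserving affine maps of bounded distortion.

Let $\sigma_1,\sigma_2$ be regular. Let $J(x,y)$ be smooth and supported in a product of two balls of radius $Cr$, with $|\nabla^jJ|\le C_jr^{-s-j}$. Then $\int J(\cdot,y)\rd\sigma_2(y)$ is $r^\beta\omega(r)$ times a bump, so
\begin{equation}\label{bil}
\Big|\iint_{x\ne y}J\rd\sigma_1\rd\sigma_2\Big|\le Cr^{d+\beta}\omega(r)^2\,.
\end{equation}
(Our smooth kernels either vanish on the diagonal or are integrated with the diagonal included; the bound is the same.) For $r=1$, \eqref{bil} also holds for singular kernels with $|J|\le C|x-y|^{-s}$, provided that both $|\sigma_1|$ and $|\sigma_2|$ are dominated by Lebesgue measure plus the counting measure of one separated set. This will always be the case.

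Fix a radial cutoff $\zeta\in C_c^\infty(B(0;1))$ equal to $1$ on $B(0;\frac12)$. Split any kernel $K$ into the pieces $K^{(1)}=K\zeta$ and $K^{(r)}=K(\zeta(\cdot/r)-\zeta(2\,\cdot/r))$ for $r\ge2$. Call $K$ \emph{admissible} if it is supported in $B(0;CR)$ and $|\nabla^jK(z)|\le C_j|z|^{-s-j}$. For such $K$ define the periodic signed measure
\[
T_K(\mathrm dx)=\frac12\Big(\int_{y\ne x}K(x-y)\rd\nu(y)\Big)\nu(\mathrm dx)\,.
\]
Apply \eqref{bil} to each piece $K^{(r)}$, with a partition of unity at scale $r$. For convex $Q$ of diameter at most $CR$ this gives
\begin{equation}\label{Tbound}
|T_K(Q)|\le CR^d\sum_{1\le r\le CR}r^\beta\omega(r)^2\le CR^d\,,
\end{equation}
since $2\theta>\beta$.

With $k$ as in \eqref{k}, let $k^R=k\zeta(\cdot/R)$, $g^R=g-(k^R)^{\rm per}$ and $u^R=g^R*\nu=u-k^R*\nu$. The structure of $W_s$ recalled at \eqref{k} gives $|\nabla^jg^R|\le C_jR^{-s-j}$. We also have
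\begin{equation}\label{uR}
|u^R|\le C,\qquad|\nabla^ju^R|\le C_jR^{\beta-j}\omega(R)\quad(j\ge1)\,.
\end{equation}
Indeed, $u^R=\Theta_R*u$, where $\Theta=\Lambda^\beta(k(1-\zeta))=\delta_0-\Lambda^\beta(k\zeta)$. The first expression shows that $\Theta$ is bounded, and the second that it is $O(|x|^{-d-\beta})$. This proves the first estimate. Moreover $\Theta_R*u\to0$ as $R\to\infty$, because $u$ is periodic with mean zero. So $u^R=\sum_{r>R}k^{(r)}*\nu$. Summing the bounds $|\nabla^jk^{(r)}*\nu|\le C_jr^{\beta-j}\omega(r)$ proves the second estimate.

\medskip\noindent{\bf STEP 2}: cut and paste.

Let $Y$ be our minimizer. Competitors may have a different number of particles, at a bounded cost per particle: if $Z$ has $n\le2N$ particles, then
\begin{equation}\label{gc}
H_V(Y)\le H_V(Z)+C|n-N|\,.
\end{equation}
For $n<N$, add $N-n$ independent uniformly distributed particles to $Z$. The expectation of $H$ does not change, and $|V|\le C$. For $n>N$, retain a uniformly random subset of $N$ particles. In expectation this multiplies $H(Z)$ by a factor in $[1-2(n-N)/n,1]$. Lemma \ref{lem_split} gives $H(Z)\ge-\frac n2\tilde g(0)-\frac{n^2}{2N}\int g_0\ge-Cn$, and \eqref{gc} follows.

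Let $Q_0$ be one of finitely many fixed ellipsoids centered at $0$, to be chosen in Step 3. Put $Q=x_0+RQ_0$ and $Q^-=x_0+(R-1)Q_0$. Let $\Psi(x)=Bx+h$ with $\det B=1$ and $\|B\|\le C$. Let $\mu'=\Psi_\#\mu$ and $\nu'=\mu'-1=\Psi_\#\nu$.

Form a configuration $Z$ on $\T_L$ by deleting the particles in $Q$ and inserting those of $\mu'$ in $Q^-$. For small $c_1$ this takes place well inside one period. The new configuration is separated and has at most $2N$ particles. Write $\mu_Z=\mu+\sigma$. In one period,
\[
\sigma=\nu'\one_{Q^-}-\nu\one_Q-\one_{Q\setminus Q^-}\rd x\,.
\]
This measure is regular, because $\omega(r)\ge1/r$. We claim that
\begin{equation}\label{cut}
T_{k^R}(Q)\le T_{k^R\circ B}(\Psi^{-1}Q)+CR^dS+C|\sigma(1)|\,.
\end{equation}
By \eqref{gc}, it suffices to estimate $H_V(Z)-H_V(Y)$. Since $g$ has mean zero,
\[
H(Z)=\frac12\iint_{x\ne y}g(x-y)\rd(\nu+\sigma)(x)\rd(\nu+\sigma)(y)\,,
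\]
and likewise for $Y$. We treat three contributions.

{\bf Short range.} For $1\le r\le R$, let $T$, $T'$ and $T^Z$ be the measures $T_{k^{(r)}}$ formed from $\nu$, $\nu'$ and $\nu+\sigma$, respectively. On $\T_L$, the measure $T^Z-T\one_{Q^c}-T'\one_Q$ vanishes outside the $Cr$-neighborhood of $\partial Q$. That neighborhood is covered by $C(R/r)^{d-1}$ balls of radius $r$. By a partition of unity and \eqref{bil}, the integral of this measure is $O(R^{d-1}r^{1+\beta}\omega(r)^2)$. Summing over $r$ and changing variables in $T'$, we see that the contribution of $k^R$ is
\[
T_{k^R\circ B}(\Psi^{-1}Q)-T_{k^R}(Q)+O(R^dS)\,.
\]

{\bf Long range.} The contribution of $g^R$ is
\[
\sigma(u^R)+\tfrac12\sigma(g^R*\sigma)-\tfrac12g^R(0)\sigma(1)\,,
\]
where the last term removes the diagonal. Write $u^R=u^R(x_0)+(u^R-u^R(x_0))$. By \eqref{uR}, the regularity of $\sigma$ and \eqref{bil}, this contribution is $O(|\sigma(1)|+R^{d+\beta}\omega(R)^2)$.

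{\bf External field.} We apply the regularity of $\sigma$ at the scale $\min\{r_0,R\}$. Since $r^d\omega(r)$ is increasing, $|\sigma(V)|\le CtR^d\omega(R)$.

Together with \eqref{S}, these three estimates prove \eqref{cut}.

\medskip\noindent{\bf STEP 3}: the stress is nearly constant.

For a matrix $M$ let $K_M(z)=Mz\cdot\nabla k^R(z)$. Since $k^R$ is radial, $K_M$ depends only on the symmetric part of $M$. The measures $T_{K_M}$ are the components of the stress. We show that, for each $M$ in a set whose symmetric parts span all symmetric matrices, there is an ellipsoid $Q_0$ with
\begin{equation}\label{osc}
\operatorname*{osc}_{x_0\in\R^d}\,T_{K_M}(x_0+RQ_0)\le CR^d\sqrt S\,.
\end{equation}

{\bf Translations.} Let $Q_0$ be the unit ball, and let $\Psi$ be any translation. By regularity, $|\sigma(1)|\le CR^d\omega(R)\le CR^d\sqrt S$. As $x_0$ and $\Psi$ are arbitrary, \eqref{cut} bounds the oscillation of $T_{k^R}(x_0+RQ_0)$ by $CR^d\sqrt S$. For the identity matrix $I$, homogeneity gives
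\[
K_I=-sk^R+k\,z\cdot\nabla[\zeta(z/R)]\,.
\]
The last kernel is $R^{-s}$ times a bump at scale $R$ that vanishes near $0$. It contributes $O(R^dS)$ by \eqref{bil}. So \eqref{osc} holds for $M=I$.

{\bf Shears.} For orthonormal vectors $e,e'$ let
\[
Mz=2(z\cdot e')e-\tfrac12(z\cdot e)e',\qquad Q_0=\{z:|z|^2-\tfrac34(z\cdot e)^2\le1\}\,.
\]
The maps $B=\exp(\epsilon M)$, $\epsilon\in\R$, have determinant one and preserve $Q_0$. In particular they are uniformly bounded. Take $\Psi(x)=x_0+B(x-x_0)$. Then $\Psi$ preserves $Q$ and $Q^-$, so
\[
|\sigma(1)|=\mu(Q\setminus Q^-)\le CR^{d-1}\le CR^dS\,.
\]
By Taylor's formula in $\epsilon$, we have $k^R\circ B=k^R+\epsilon K_M+\epsilon^2K$, with $K$ admissible uniformly in $\epsilon$. Thus \eqref{cut} and \eqref{Tbound} give
\[
0\le\epsilon T_{K_M}(Q)+CR^d(\epsilon^2+S)\,.
\]
Choosing $\epsilon=\pm\sqrt S$ yields $|T_{K_M}(Q)|\le CR^d\sqrt S$. The symmetric part of $M$ is $\frac34(e\otimes e'+e'\otimes e)$. Finitely many matrices of this form span the symmetric matrices of trace zero. This completes the proof of \eqref{osc}.

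We now pass from ellipsoids to smooth functions. Let $\rho=R/c_1$ and $F=F^0((\cdot-x_1)/\rho)$, where $F^0$ is a fixed Schwartz function with Fourier support in $\{\frac12\le|\xi|\le2\}$. For small $c_1$, the Fourier transform of $\one_{Q_0}$ has no zeros in $\{|\xi|\le2c_1\}$. Hence $F=F'*\one_{RQ_0}$ with $\|F'\|_1\le C$ and $\int F'=0$. Therefore
\[
T_{K_M}(F)=\int F'(x_0)\,T_{K_M}(x_0+RQ_0)\rd x_0\,,
\]
and \eqref{osc} applies. By linearity in $M$,
\begin{equation}\label{stress}
|T_{ab}(F)|\le CR^d\sqrt S,\qquad\text{where }T_{ab}=T_{z_b\partial_ak^R},\quad1\le a,b\le d\,.
\end{equation}

\medskip\noindent{\bf STEP 4}: balance of forces.

Let $v$ be a vector field such that $v/R$ is a bump at scale $R$, extended periodically. Put
\[
J(x,y)=\nabla g(x-y)\cdot(v(x)-v(y))\,.
\]
This kernel is symmetric and $O(|x-y|^{-s})$ near the diagonal. Integration by parts gives $\int_{\T_L}J(x,y)\rd x=-(g*\dv v)(y)$. The derivative of $H_V$ along $x_i+\epsilon v(x_i)$ vanishes at $\epsilon=0$. Substituting $\mu=1+\nu$ in this relation, we obtain
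\begin{equation}\label{virial}
\int_{\T_L}u\dv v=\frac12\iint_{x\ne y}J\rd\nu\rd\nu+\mu(v\cdot\nabla V)\,.
\end{equation}
The last term is at most $CR(t/r_0)\min\{r_0,R\}^d\le CtR^d$ in absolute value. In the double integral, $g^R$ contributes $\nu(v\cdot\nabla u^R)$, which is $O(R^dS)$ by \eqref{uR}.

For the contribution of $k^R$, write $v(x)-v(y)=\nabla v(x)(x-y)+\mathcal R(x,y)$. The linear term gives $\sum_{a,b}T_{ab}(\partial_bv_a)$. The remainder $\nabla k^{(r)}(x-y)\cdot\mathcal R(x,y)$ is $r/R$ times a sum of $C(R/r)^d$ kernels to which \eqref{bil} applies. Summing over $r\le R$ gives $O(R^dS)$. Thus
\begin{equation}\label{balance}
\Big|\int u\dv v-\sum_{a,b}T_{ab}(\partial_bv_a)\Big|\le CR^d(S+t)\,.
\end{equation}
By a partition of unity, \eqref{balance} extends, with integrals over $\R^d$, to $v=\rho v^0((\cdot-x_1)/\rho)$ for any fixed Schwartz field $v^0$.

Take $v^0=\nabla\Delta^{-1}\Lambda^\beta\psi$. Then $\int u\dv v=\rho^{d+\beta}(\psi_\rho*\nu)(x_1)$, and \eqref{stress} applies to each $\partial_bv_a$. Using \eqref{S}, we arrive at
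\begin{equation}\label{LP}
\|\psi_\rho*\nu\|_\infty\le C\rho^{-\beta}(\sqrt S+t)\le C(\rho^{-\theta'}+t\rho^{-\beta})
\end{equation}
for all powers of two $\rho\in[2/c_1,2L]$. For $\rho>2L$ the left side vanishes. For $\rho<2/c_1$ it is at most $C\rho^{-d}$, by separation.

Finally, $\nu=\sum_\rho\psi_\rho*\nu$, where $\rho$ runs over $2^{\Z}$. Let $\tilde\psi$ be a Schwartz function whose Fourier transform is supported in an annulus and equals $1$ on the support of $\hat\psi$. A rescaled test function $f$ at scale $r\ge1$ satisfies $\|\tilde\psi_\rho*f\|_1\le Cr^d\min\{1,(\rho/r)^{n_0}\}$. Hence
\[
\eta(\nu,r)\le C\sum_\rho\min\{1,(\rho/r)^{n_0}\}\|\psi_\rho*\nu\|_\infty\le C(r^{-\theta'}+tr^{-\beta})\,.
\]
This is \eqref{boot} with the exponent $\theta'$, and the proof is complete. \qed

\section{Proof of Theorem \ref{thm_main} when $d=1$ and $-1\le s<1$}\label{sec_1d}

Here we work on the unit circle and use convexity, a classical tool for this problem (see \cite{BHS}, and \cite{Pei} for displacement bounds at positive temperature). The Fourier coefficients of $W_s''$ are $-4\pi^2|k|^{1+s}$. So on $(0,1)$ we have $W_{-1}''=4\pi^2$. For $-1<s<1$, the kernel formula for the fractional Laplacian gives $W_s''(x)=c\sum_{n\in\Z}|x+n|^{-2-s}$.

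Label the particles in increasing order, with $x_{i+N}=x_i+1$, and put $u_i=x_i-i/N$. After a translation, $\sum_{i=1}^Nu_i=0$. Expand $W_s(x_{i+k}-x_i)$ around $k/N$. The linear terms cancel when summed over $i$. Hence equally spaced points minimize $E_N$, and $\delta=\Delta_N(\vec x)$ satisfies
\begin{equation}\label{taylor}
2N(N-1)\delta=\sum_{k=1}^{N-1}\sum_{i=1}^N(u_{i+k}-u_i)^2\int_0^1(1-\tau)W_s''\Big(\frac kN+\tau(u_{i+k}-u_i)\Big)\rd\tau\,.
\end{equation}
Since $W_s''\ge c$, it follows that
\begin{equation}\label{l2}
\frac1N\sum_{i=1}^Nu_i^2\le C\delta\,.
\end{equation}

\begin{proof}[Proof of (i)]
Let $A=\max_i|u_i|\le1$. Then $d_\infty(\rho_N[\vec x],1)\le A+\frac1{2N}$, so we may assume $A\ge8/N$. After relabeling, translating and possibly reflecting, $u_0=A$. The ordering of the particles gives $u_i\ge A-i/N$ for $i\ge0$.

Let $n_j=4^j\lfloor AN/4\rfloor$, and let $m_j$ be the average of $u_i$ over $n_j\le i<2n_j$. On the block $j=0$ we have $u_i\ge A/2$. If $s=-1$, then \eqref{l2} already gives $A^3\le C\delta$.

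Suppose $s>-1$, and let $J$ be the first index with $n_J\ge N/8$. By \eqref{l2}, $|m_J|\le C\sqrt\delta$. For $j<J$, indices in the blocks $j$ and $j+1$ differ by some $k\in(2n_j,7n_j)$. For these $k$ the argument of $W_s''$ in \eqref{taylor} is at most $k/N+2A\le Cn_j/N$. So $W_s''\ge c(n_j/N)^{-2-s}$ there. The ranges of $k$ are disjoint for different $j$, and thus
\[
|m_j-m_{j+1}|^2\le\frac1{4n_j^2}\sum_{2n_j<k<7n_j}\sum_{i=1}^N(u_{i+k}-u_i)^2\le C\Big(\frac{n_j}N\Big)^s\delta_j,\qquad\text{with }\sum_{j<J}\delta_j\le\delta\,.
\]
Since $m_0\ge A/2$, the Cauchy--Schwarz inequality gives
\[
A^2\le C\delta\Big(1+\sum_{j<J}(n_j/N)^s\Big)\,.
\]
The bracket is $O(1)$ for $s>0$, $O(\ln(2/A))$ for $s=0$, and $O(A^s)$ for $s<0$. In each case $A\le CG(\delta)$.
\end{proof}

\begin{proof}[Proof of (ii)]
The case $s<0$ was proved in Section \ref{sec_main}. Let $0\le s<1$, and let $\delta\le1$ be given. We may assume $N\ge3$ and $\delta\ge N^{-3}$, since otherwise $G(\delta)\le C/N$. Set $M=1$ if $s>0$, and $M=\lfloor\min\{N/3,\delta^{-1/2}\}\rfloor$ if $s=0$. With $\Sigma=\sum_{n=1}^M1/n$ and a small constant $c_*$, take
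\[
u_i=\varphi(i/N),\qquad\varphi(x)=c_*\sqrt{\delta/\Sigma}\,\sum_{n=1}^M\frac{\cos2\pi nx}n\,.
\]
Then $\|\varphi'\|_\infty\le\frac12$. So the values of $W_s''$ in \eqref{taylor} are at most $C\operatorname{dist}(k/N,\Z)^{-2-s}$. Parseval's identity on $\Z/N\Z$ gives
\[
\Delta_N(\vec x)\le C\sum_n|n|^{1+s}|\hat\varphi(n)|^2\le Cc_*^2\delta\le\delta\,.
\]
Some $0<j<N$ has $u_j\le0$. The arc $[x_0,x_j]$ then carries mass $(j+1)/N$ and has length at most $j/N-u_0$. Therefore
\[
d_\infty(\rho_N[\vec x],1)\ge\frac{u_0}2=\frac{c_*}2\sqrt{\delta\Sigma}\ge cG(\delta)\,.\qedhere
\]
\end{proof}

\end{document}
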